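# Consistent polyhedral Markov fields in three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary polyhedral random fields in $\mathbb R^d$, $d\ge3$, that are Markov in every convex window, under regularity assumptions which allow arbitrary marks on the facets. They form an explicit family of hierarchical tessellations, with the Poisson hyperplane and the iteration stable (STIT) tessellations as extreme members. In particular, the planar Arak field has no consistent analogue in space, which answers a problem left open by Schreiber. The classification shows that long-range dependence cannot be avoided. The surface area in a window of size $R$ has variance at least of order $R^{2d-2}$, STIT tessellations are the only isotropic minimizers, and fluctuations of the minimal order are never Gaussian.

*AMS subject classifications.* Primary 60D05, 60G60; secondary 60F05.

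*Key words.* Iteration/nesting, long-range dependence, martingale, Poisson hyperplanes, polygonal Markov field, random tessellation.

## 1. Introduction and results

Poisson hyperplane tessellations and the STIT tessellations of Nagel and Weiß [11] are among the few random tessellations that allow exact calculations in all dimensions. Both are strongly dependent. For $d\ge3$, the surface area in a window of size $R$ has variance of order $R^{2d-1}$ in the first model and $R^{2d-2}$ in the second, whereas weak dependence would give $R^d$. Schreiber and Thäle [15] found that the STIT fluctuations are non-Gaussian, and traced this to the earliest cell divisions, the "big bang".

In the plane there is a third exactly solvable family, the consistent polygonal Markov fields of Arak, Surgailis and Clifford [1–4]. It contains Arak's two-colour field, and also a tessellation with Poisson typical cell whose edge length has variance of the order of the area [16]. Schreiber [13] constructed a three-dimensional analogue of Arak's field in bounded windows, but left open the construction of a consistent version. It is therefore natural to ask which consistent Markov fields exist in space, and whether any of them escapes the big bang. This paper answers both questions for the following class of fields.

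A *polyhedral field* is a random closed set $Y\subset\mathbb R^d$ which is a locally finite union of $(d-1)$-dimensional polytopes. If $Y\cap H$ has interior points relative to a hyperplane $H$, the closure of this interior is the *facet* on $H$. Facets are not assumed to be convex or connected. Each facet may carry a mark from a standard Borel space, and marks are unaffected by translations and rotations. The *trace* $Y|K$ on a convex polytope $K$ records, for every facet meeting $K$, its hyperplane, its mark and its intersection with $K$.

We call $Y$ **consistently Markov** if the following holds for every $d$-dimensional convex polytope $K$ and every hyperplane $E$ dividing $K$ into parts $K^+$ and $K^-$:

$$Y|K^+\text{ and }Y|K^-\text{ are conditionally independent given }Y|(K\cap E).\tag{1}$$

Thus the restriction of $Y$ to each window is itself a Markov field. No Gibbs formula and no dynamics are assumed.

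Outside a set of dimension $d-3$, a polyhedral field is locally either flat or a union of half-hyperplanes with a common boundary, which we call a *ridge*. We name ridges by their cross-sections. At a V-ridge two facets both end, at a T-ridge one facet ends on another, and at an X-ridge two facets cross. We call $Y$ **regular** if the following hold.

- **(A1)** $Y$ is stationary, its surface density $t$ is positive, and the number of facets meeting the unit cube has a finite $d$th moment.
- **(A2)** The area-weighted distribution of the facet normals gives no mass to any great subsphere. This is automatic if $Y$ is isotropic.
- **(A3)** $Y$ is the union of the cell boundaries of a tessellation with convex cells, or $Y$ is the phase boundary of a two-colouring of space, or all ridges of $Y$ are of type V, T or X.

**Theorem 1.** *Let $d\ge3$ and let $Y$ be regular and consistently Markov. Then $Y$ is a tessellation with bounded convex cells, and its typical cell is that of a Poisson hyperplane tessellation. Moreover:*

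(a) *If $Y$ is the phase boundary of a two-colouring, or if $Y$ is isotropic and unmarked, then $Y$ is a Poisson hyperplane tessellation.*

(b) *If $Y$ is isotropic and has no X-ridges, then $Y$, with its marks forgotten, is a STIT tessellation.*

In particular V-ridges never occur, so neither Arak's field nor Schreiber's has a regular consistent version in space. Theorem 1 is a consequence of the complete classification in Theorem 4 below. That classification also governs the large scale fluctuations. Let $W$ be a compact convex set with interior points, put $W_R=RW$, and write $\Sigma(W)=\operatorname{Vol}_{d-1}(Y\cap W)$.

**Theorem 2.** *Under the assumptions of Theorem 1,*

$$\operatorname{Var}\Sigma(W_R)\ge c\,R^{2d-2}\qquad\text{for all }R\ge1/t,$$

*where $c>0$ depends only on $W$ and $d$. If $Y$ is isotropic, then $\operatorname{Var}\Sigma(W)$ is at least the corresponding variance for the isotropic STIT tessellation with surface density $t$. Equality holds only if $Y$, with its marks forgotten, is that tessellation.*

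**Theorem 3.** *Under the assumptions of Theorem 1, let $X_R=R^{1-d}(\Sigma(W_R)-\mathbb E\Sigma(W_R))$. Suppose that $\operatorname{Var}X_R$ is bounded along a sequence $R\to\infty$. Then every limit in law $X$ along a subsequence satisfies $\mathbb P(X\ge x)\ge e^{-Cx\log x}$ for some $C$ and all large $x$. In particular, $X$ is not Gaussian.*

So every field in the class either fluctuates more than a STIT tessellation or shares its non-Gaussian behaviour. The reason for the contrast with the plane is that three facets in space meet at a point. We shall see that this forces the relation "ends on" to be transitive. A hierarchy results, and the facets near its top are very large.

Several ideas come from earlier work. Resolving the collision of two segments by a random rule is the basis of the planar models in [2, 8]. The transitivity condition we arrive at is the one in Janson's theory of poset limits [6]. The martingale calculation behind Theorem 2 and the tail argument for Theorem 3 adapt those given for STIT tessellations in [14, 15]. Nagel and Biehler [9] characterized STIT tessellations by consistency within a class of cell division processes, whereas here the hierarchy is a conclusion. The Gibbs and Markov properties in [5, 10] differ from (1).

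Section 2 collects background material, constructs the tessellations and states the classification. Section 3 contains the proofs.

## 2. Background material and statement of the classification

Choose measurably one vector from each pair $\pm u$ of unit vectors. The *type* of a facet is $s=(u,\xi)$, where $u$ is its normal and $\xi$ its mark. A marked hyperplane is a pair $h=(s,r)$, with underlying hyperplane $H=\{x:\langle x,u\rangle=r\}$. Let $\mu(ds)$ be the mean area per unit volume of the facets of type $s$, so that $\mu$ has total mass $t$. Put

$$\Lambda(dh)=\mu(ds)\,dr,$$

and let $[K]$ be the set of marked hyperplanes hitting $K$. We use the following standard consequences of our assumptions; see [12] for background.

- A fixed hyperplane almost surely carries no facet. For a fixed polytope $K$, almost surely every intersection of hyperplanes carrying facets either misses the affine hull of a face of $K$ or meets it transversally.
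- The marked hyperplanes of the facets that meet a fixed segment $I$ have intensity measure $\Lambda$ restricted to $[I]$.
- By (A2), for every $k$-dimensional subspace $L$, the normals of $\mu^k$-almost all $k$-tuples of types project to a basis of $L$.
- By (A3), the relative boundary of a facet is covered by other facets.

Let $K$ be a polytope of dimension $k$. A *diagram* in $K$ is a finite family of marked hyperplanes $h_i$, in general position with respect to each other and to $K$, together with $(k-1)$-dimensional convex polytopes $F_i\subset H_i\cap K$. We require that each *side* of $F_i$, meaning a $(k-2)$-face not in the relative boundary of $K$, lies in some other $F_j$. Given hyperplanes support finitely many diagrams, and we define

$$\nu_K=\sum_{n\ge0}\frac1{n!}\int\sum_{y\text{ diagram on }h_1,\dots,h_n}\delta_y\ \Lambda(dh_1)\cdots\Lambda(dh_n).$$

Let $E$ divide $K$. Up to null sets, a diagram in $K$ is the same as a pair of diagrams in $K^\pm$ with the same trace $z$ on $K\cap E$. Indeed, two matching pieces of a facet are cut out near any point of $E$ by the same half-spaces, those visible in $z$. Their union is connected and locally convex, hence convex. So there are kernels $\nu^\pm$ with

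$$\nu_{K^\pm}=\int\nu^\pm(z,\cdot)\,\nu_{K\cap E}(dz),\qquad \nu_K=\int\nu^+(z,\cdot)\otimes\nu^-(z,\cdot)\,\nu_{K\cap E}(dz).$$

For traces with densities $p$ with respect to these measures, (1) therefore amounts to

$$p_K\,p_{K\cap E}=p_{K^+}\,p_{K^-}.\tag{2}$$

This also applies locally. Suppose that (1) holds, that $p_{K\cap E}>0$, and that the laws in $K^\pm$ have densities on certain measurable sets. Then (2) gives the density in $K$ on the set of configurations whose halves lie in those sets.

Now let $\mu$ be any finite nonzero measure on types satisfying (A2). An **order kernel** is a measurable $[0,1]$-valued function $q$ such that, almost everywhere,

$$q(s,s')+q(s',s)\le1,\qquad q(s,s')\,q(s',s'')\,\bigl(1-q(s,s'')\bigr)=0.\tag{3}$$

One should read $q(s,s')$ as the probability that a facet of type $s$ is stopped by one of type $s'$. Put $a(s)=\int q(s,s')\,\mu(ds')$.

**Proposition 1.** *For almost all $(s,s')$, $q(s,s')>0$ implies $a(s')<a(s)$.*

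Let $a_\tau$, $0<\tau<t$, be the nondecreasing quantile function of $a$ under $\mu$, and let $\mu_\tau$ be the conditional distribution of the type given $a=a_\tau$. Then $\mu=\int_0^t\mu_\tau\,d\tau$. By Proposition 1,

$$q(s,s')=0\quad\text{for almost all }\tau<\tau'\text{ and }(\mu_\tau\otimes\mu_{\tau'})\text{-almost all }(s,s').\tag{4}$$

We define a jump process of diagrams in a polytope $K$. It starts from the empty diagram and runs during $[0,t]$. Given a diagram $y$ and a type $s$, let $y^s$ be obtained by retaining each facet $G$ of $y$ independently with probability $q(s,s_G)$. At time $\tau$ and in state $y$, a polytope $F$ on $h=(s,r)$ is added at rate

$$\mathbb P\bigl(F\text{ is one of the cells into which }y^s\text{ divides }H\cap K\bigr)\ \mu_\tau(ds)\,dr.\tag{5}$$

**Theorem 4.** *Let $d\ge3$.*

(i) *For every such $\mu$ and every order kernel $q$, the states at time $t$ are distributed as the traces of a regular, consistently Markov tessellation $Y(\mu,q)$. Its typical cell is that of the Poisson hyperplane tessellation with intensity measure $\Lambda$.*

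(ii) *Every regular, consistently Markov field has the law of $Y(\mu,q)$ for exactly one $\mu$ and, up to null sets, exactly one order kernel $q$.*

The kernel $q=0$ gives the Poisson hyperplane tessellation. If the marks are uniform on $[0,t]$ and independent of the directions, then $q(s,s')=\mathbf 1\{\xi'<\xi\}$ turns (5) into the cell division construction of the STIT tessellation, with the marks as birth times. The next formula extends Proposition 2 of [15].

**Proposition 2.** *Put $\lambda_s(z)=\int q(s,s')\,|\langle u',z\rangle|\,\mu(ds')$. For $Y(\mu,q)$,*

$$\operatorname{Var}\Sigma(W)=\int_{[W]}\int_{H\cap W}\int_{H\cap W}e^{-\lambda_s(x-x')}\,dx\,dx'\,\Lambda(dh).\tag{6}$$

**Remark 1.** Take uniform directions, independent uniform marks in $[0,1]$, and $q(s,s')=\mathbf 1\{\xi'<\xi^{1/\beta}\}$ with $0<\beta\le1$. Then (6) gives $\operatorname{Var}\Sigma(W_R)\asymp R^{2d-1-\beta}$. So every exponent between those of the two classical models occurs.

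**Remark 2.** A two-colour field whose law is invariant under exchanging the colours is its phase boundary together with an independent fair coin, and so falls under (A3). We do not treat other colourings of the cells, facets with free edges, or Y-shaped ridges between nonconvex regions. Assumption (A2) excludes cylinders over planar fields, and also axis-parallel tessellations.

## 3. Proofs

We begin with the construction.

**Proof of Proposition 1.** For almost every pair with $q(s,s')>0$, (3) gives

$$q(s,\cdot)\ge\mathbf 1\{q(s',\cdot)>0\}\ge q(s',\cdot)\quad\text{almost everywhere.}$$

Hence $a(s)\ge a(s')$, and equality forces the two functions to coincide and to be $\{0,1\}$-valued. Suppose that equality occurs on a set of positive measure. Then for a non-null set of $s$, the set $D$ of corresponding $s'$ is non-null. For almost all $s',s''\in D$ we get $q(s',s'')=q(s,s'')=1$ and likewise $q(s'',s')=1$. This contradicts (3). ∎

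**Proof of Theorem 4(i).** The marked hyperplanes produced by (5) have a joint law that is absolutely continuous with respect to powers of $\Lambda$, so we may ignore null sets.

Each side of a facet $G$ lies in an older facet $G'$ with $q(s_G,s_{G'})>0$. By (3), if $G$ can be retained in $y^s$, then $G'$ is retained surely. Insert the retained facets in order of birth. The sides of each lie in earlier ones, so it completely divides every convex cell whose interior it meets. Thus $y^s$ divides $K$ into convex polytopes, and so does $y$.

Since $y$ refines $y^s$, each cell of $y$ is split by a hyperplane $h$ hitting it at rate exactly $\mu_\tau(ds)\,dr$. Let $N$ be the number of cells. Its jumps lie between $1$ and $N$, and its drift is at most $N\operatorname{diam}K$. The drift of $N^j$ is therefore at most $j2^{j-1}N^j\operatorname{diam}K$. By stopping and Gronwall's lemma, the process does not explode and $N$ has moments of all orders. The number of facets is less than $N$.

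If $K'\subset K$, the cells of $H\cap K'$ are the nonempty intersections of $K'$ with the cells of $H\cap K$. So the trace on $K'$ evolves with the rates (5) for $K'$. The laws are thus consistent, and they define a stationary field on $\mathbb R^d$. The facets meeting a fixed segment arrive at the deterministic rate $\mu_\tau(ds)\,dr$ and form a Poisson process. In particular, $\mu$ is the area measure of the types. Also $\mathbb P(Y\cap K=\varnothing)=e^{-\Lambda([K])}$, so the cell containing the origin is a Poisson zero cell. It is bounded by (A2), and its law determines that of the typical cell [12, Section 10.4].

It remains to prove (1). For a polytope $F$ whose sides lie in facets of $y$, the probability in (5) equals

$$\prod_{G:\ F\text{ ends on }G}q(s,s_G)\prod_{G:\ F\text{ crosses }G}\bigl(1-q(s,s_G)\bigr).$$

Call two facets of a diagram *adjacent* if their intersection has codimension two in $K$. Give an adjacent pair the weight $q(s_F,s_G)$ if $F$ ends on $G$ in a T-ridge, the weight $1-q(s_F,s_G)-q(s_G,s_F)$ at an X-ridge, and the weight $0$ at a V-ridge. Let $w(y)$ be the product of these weights.

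By (4), $w(y)$ is the product of the above probabilities over the successive births, and it vanishes if a facet ends on a younger one. Also by (4), facets born after time $\tau$ are never retained for a type born at time $\tau$. The total jump rate, integrated over $[0,t]$, is therefore

$$U_K(y)=\int_{[K]}\mathbb E\bigl[\text{number of cells into which }y^s\text{ divides }H\cap K\bigr]\,\Lambda(dh),$$

whatever the birth times. Integrating out those times gives the density

$$p_K(y)=w(y)\,e^{-U_K(y)}.\tag{7}$$

A convex subset of $K$ meets both $K^+$ and $K^-$ precisely when it meets $K\cap E$. Applied to the intersections of adjacent facets, this shows that $w$ satisfies (2). Applied to the cells, it gives $U_K+U_{K\cap E}=U_{K^+}+U_{K^-}$. Hence $p$ satisfies (2). ∎

We turn to the converse. In Lemmas 1–7, $Y$ is any regular, consistently Markov field and $d\ge3$.

**Lemma 1.** *All facets are convex. Property (1) holds for polytopes $K$ of every dimension. The trace on a segment $I$ is a Poisson process with intensity $\Lambda$ restricted to $[I]$.*

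**Proof.** Suppose that a facet is not convex. Then two of its relative interior points are joined by a segment containing a point outside $Y$. We can enclose this segment in a thin rational polytope $K$ and choose a rational hyperplane $E$ such that $Y\cap K\cap E=\varnothing$ and the facet meets both halves. But given $Y\cap K\cap E=\varnothing$, the two traces are independent. As no fixed hyperplane has positive probability, they almost surely share no hyperplane. So all facets are convex.

Let $K$ have lower dimension and apply (1) to $K_\eta=K+[-\eta,\eta]^d$. For small $\eta$, the facets and sides meeting $K_\eta\cap E$ are those meeting $K\cap E$. Each such side lies in a second facet and, by transversality, can be identified from $Y|(K\cap E)$. So, with probability tending to one, $Y|(K_\eta\cap E)$ equals a fixed function of $Y|(K\cap E)$. The $\sigma$-fields generated by the former traces thus decrease, up to null sets, to the one generated by the latter. Reverse martingale convergence gives (1) for $K$.

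The trace on a point is almost surely empty. The trace on a line is therefore a marked point process with independent increments, without multiple points or fixed atoms. Such a process is Poisson [7, Chapter 12]. ∎

Let $L$ be a linear subspace of dimension $k\ge2$. Consider ordered $k$-tuples of facets whose hyperplanes have exactly one common point $v$ in $L$, the *apex*. Such a tuple is a *star* if all its facets contain $v$. The *shape* $c$ of a star consists of its types and the tangent cones of its facets at $v$, taken in $L$. Let $\Gamma_L(dc)$ be the mean number of stars per unit volume of $L$. This measure is finite by (A1).

**Lemma 2.** *Let $K\subset L$ be a polytope. Let $f$ be a bounded measurable function of the trace of $k$ facets on $K$, which vanishes unless all of them meet $K$ and their apex lies in a fixed bounded set. Then*

$$\lim_{\varepsilon\downarrow0}\varepsilon^{-k}\,\mathbb E\sum_{F_1,\dots,F_k}f\bigl((\varepsilon^{-1}F_i)_{i\le k}|K\bigr)=\int\!\!\int_L f\bigl((c+v)|K\bigr)\,dv\,\Gamma_L(dc).$$

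**Proof.** A contributing tuple has $|v|\le C\varepsilon$, and all its facets meet the ball $B(v,C\varepsilon)$. Let $\rho>0$ be the largest radius within which they agree with their tangent cones at $v$, where the cone is empty if $v\notin F_i$. By (A1), the tuples whose facets all meet $B(v,1)$ have finite intensity. Those among them with $\rho\le C\varepsilon$ thus have intensity $o(1)$ and contribute $o(\varepsilon^k)$. The remaining contributing tuples are stars, and Campbell's theorem gives the limit. ∎

For $\dim L=2$, write $\Delta_L(s,s')$ for the absolute determinant of the projections of the two normals onto $L$. Signs $\sigma,\sigma'\in\{+,-\}$ will indicate half-spaces of the first and the second hyperplane, respectively.

**Lemma 3.** *All ridges are of type V, T or X. For $\dim L=2$, the measure $\Gamma_L$ gives the respective shapes densities*

$$w_V(s,\sigma;s',\sigma'),\qquad w_T(s;s',\sigma'),\qquad w_X(s,s')$$

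*with respect to $\Delta_L\,\mu\otimes\mu$, and these do not depend on $L$. Here $w_T$ refers to the first facet ending on the second from the half-space $\sigma'$, and $w_V$ to the boundary of the wedge $(\sigma,\sigma')$. For all signs, almost everywhere,*

$$w_V(s,\sigma;s',\sigma')+w_T(s;s',\sigma')+w_T(s';s,\sigma)+w_X(s,s')=1.\tag{8}$$

**Proof.** The vertices of $Y\cap L$ are cross-sections of ridges. No three arms of a vertex lie in an open half-plane. Otherwise a segment from a fixed countable family would meet three facets whose lines are concurrent, which Lemma 1 excludes. So a vertex with at least three arms has any two consecutive angles adding up to at least $\pi$. It is therefore a T, an X, or a Y with three angles less than $\pi$.

Apply Lemma 2 with $K$ a segment. By Lemma 1, its left side equals $\int f\,d\Lambda^2$, and in terms of the apex, $\Lambda^2=\Delta_L\,\mu(ds)\,\mu(ds')\,dv$. Both rays of any given wedge can be made to cross a segment from our countable family, for an open set of $v$. Consequently:

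$$\text{for each }(\sigma,\sigma'),\text{ the stars containing both rays of that wedge have intensity }\Delta_L\,\mu\otimes\mu.\tag{9}$$

A phase boundary has an even number of arms at every vertex, so it has no Y. If the cells are convex, there is no V. In that case sum $\theta-\pi/2$ over all wedges bounded by two arms, where $\theta$ is the angle of the wedge. An X or a T contributes $0$, and a Y contributes $\pi/2$. The mean per unit area is zero by (9), because reversing one sign replaces $\theta$ by $\pi-\theta$. So again there is no Y. Since $L$ is arbitrary, the first assertion follows.

Now (9) gives the densities and (8). Finally, $\Gamma_L$ is $\Delta_L/|u\wedge u'|$ times the $(d-2)$-volume intensity of the ridges with given shape. So the densities do not depend on $L$. ∎

For a planar diagram $y$, let $w(y)$ now denote the product of the weights $w_V,w_T,w_X$ of its vertices.

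**Lemma 4.** *For a polygon $K$, the law of $Y|K$ has a density $p_K$ with respect to $\nu_K$. The densities can be chosen so that $p_{\varepsilon K}(\varepsilon y)\to w(y)$ as $\varepsilon\downarrow0$, for $\nu_K$-almost all $y$.*

**Proof.** Call a configuration *elementary* if it is empty, a single chord, or two segments forming one vertex. The probability of the empty configuration in $\varepsilon K$ tends to $1$.

For a chord on $h$, apply Campbell's theorem to the length measure. The density is the average, over $x\in H\cap K$, of the Palm probability, given the type at $x$, that the trace on $K$ consists of this chord alone. For a single vertex, the same theorem and Lemma 3 give its weight times the Palm probability that the trace on $K$ is exactly its star. By local finiteness, these Palm probabilities tend to $1$ as the window shrinks. This proves both assertions on elementary configurations.

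By Lemma 3, no three segments of $Y|K$ have a common point. A fine grid therefore cuts $K$ into pieces meeting at most two segments. A piece that is not elementary contains two disjoint chords, and one more cut separates them. All cuts can be taken from a fixed countable family.

On each cutting segment $I$, the trace has the positive density $e^{-\Lambda([I])}$. For each cutting scheme, repeated use of (2) gives the density on the corresponding set of configurations. It is the product of the elementary densities and the factors $e^{\Lambda([I])}$. Apply the same scheme, scaled by $\varepsilon$, to $\varepsilon K$ and let $\varepsilon\downarrow0$. ∎

**Lemma 5.** *Let $\dim L=k\ge3$, and suppose that the traces on all $(k-1)$-dimensional polytopes $K\subset L$ have densities with respect to $\nu_K$. Then almost surely the facets through any point of $L$ have normals with linearly independent projections onto $L$. The type marginal of $\Gamma_L$ is absolutely continuous with respect to $\mu^k$.*

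**Proof.** Suppose that at least two facets contain $v\in L$. Then two of them, $F_1$ and $F_2$, share a ridge through $v$. Indeed, either some facet has a side through $v$, or all of them cross there. Take further facets $F_3,\dots,F_j$ through $v$, with $j\le k+1$, and work in $L$ with $v$ as origin.

Choose a nonzero vector $x_2$ along the ridge. Then choose $x_i$ in the tangent cone of $F_i$, $3\le i\le j$, so that $x_2,\dots,x_j$ are linearly independent. As the cones have dimension $k-1$, an obstruction could occur only if $j=k+1$ and the previous vectors span $H_j\cap L$. We avoid it by choosing $x_3\notin H_j$.

Some linear functional is positive on all the $x_i$. Hence a $(k-1)$-dimensional polytope from a fixed countable family meets all of $F_1,\dots,F_j$. By hypothesis, the marked hyperplanes in its trace almost surely avoid any given $\Lambda^j$-null set. Having $k+1$ hyperplanes with a common point in $L$ is such a null condition. So is having at most $k$ normals with dependent projections, and so is membership of the types in a $\mu^k$-null set. ∎

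In the situation of Lemma 5, a star in $L$ has the following form. There are coordinates $x_1,\dots,x_k$ centred at the apex with $H_i\cap L=\{x_i=0\}$. The cone of $F_i$ is obtained by imposing sign conditions on some of the other coordinates. No further facet contains the apex, so **every side of one of these cones lies in another of them**. The next lemma is the point at which the planar and spatial theories separate.

**Lemma 6.** *We have $w_V=0$ almost everywhere. The function $q(s,s')=w_T(s;s',\sigma')$ does not depend on $\sigma'$ and is an order kernel, and $w_X(s,s')=1-q(s,s')-q(s',s)$.*

**Proof.** Fix $L$ with $\dim L=3$. By Lemma 4, Lemma 5 applies to $L$. Let $A$ be a set of three-segment diagrams in a polygon $K\subset L$ with $\int_Aw\,d\nu_K>0$. After shrinking $A$, we may assume that the apex in $L$ is bounded on $A$. Lemma 4 and Fatou's lemma give

$$\liminf_{\varepsilon\downarrow0}\varepsilon^{-3}\,\mathbb P(Y|\varepsilon K\in\varepsilon A)\ge\int_Aw\,d\nu_K>0.$$

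By Lemma 2, stars with a planar section in $A$ then have positive intensity. We apply this to two kinds of diagrams.

*Zigzags.* Let $S^\sigma$ be the set of $s$ for which $w_V(s,\sigma;\cdot,\sigma')$ is not almost everywhere zero, for at least one $\sigma'$. Suppose that $\mu(S^+\cap S^-)>0$. Then, for suitable signs,

$$w_V(s_1,+;s_2,\sigma_2)\,w_V(s_1,-;s_3,\sigma_3)>0$$

on a non-null set of triples. The quadrant of $H_1\cap L$ selected by $\sigma_2$ and $\sigma_3$ has bounded sections in an open set of plane directions. Choosing the plane from a countable dense family, we obtain a set of zigzag diagrams of positive weight. In these, segment 1 has a V at each end, and segments 2 and 3 leave it on opposite sides.

The resulting star has, in suitable coordinates,

$$F_1=\{x_1=0,\ x_2\ge0,\ x_3\ge0\},\qquad F_2\subset\{x_1\ge0\},\qquad F_3\subset\{x_1\le0\},$$

where we identify facets with their cones. The cone $F_2$ contains the positive $x_3$-axis. If it is a half-plane, the negative $x_3$-axis lies on its boundary. If it is a quadrant, the positive $x_1$-axis does. Neither ray lies in $F_1$ or $F_3$, a contradiction. Hence $\mu(S^+\cap S^-)=0$.

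Take the alternating sum of (8) over the four pairs of signs. The terms $w_T$ and $w_X$ cancel, leaving

$$w_V(s,+;s',+)+w_V(s,-;s',-)=w_V(s,+;s',-)+w_V(s,-;s',+).$$

If one term is positive, so is a term that differs from it in exactly one sign. For almost every such pair, $s$ or $s'$ then belongs to $S^+\cap S^-$. Thus $w_V=0$. Now (8) shows that $w_T$ does not depend on the sign. It also gives the formula for $w_X$ and the inequality in (3).

*Triangles.* Consider three lines bounding a triangle, with each segment covering the corresponding edge. Let segment 1 end on segment 2, let segment 2 end on segment 3, and let segment 1 continue beyond segment 3. At the last corner, segment 3 may either end or continue. The two possibilities have total weight

$$q(s_1,s_2)\,q(s_2,s_3)\,\bigl(1-q(s_1,s_3)\bigr).$$

If this is positive on a non-null set, there is a star with such a section. Choose coordinates that are positive inside the triangle. Then $F_1\subset\{x_2\ge0\}$, and $F_1$ contains points with both signs of $x_3$. So $F_1$ is a half-plane, bounded by the entire $x_3$-axis. But $F_2\subset\{x_3\ge0\}$ and $F_3\subset\{x_3=0\}$, so the negative half of that axis lies in neither. This contradiction proves the second condition in (3). ∎

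It remains to show that $\mu$ and $q$ determine the law. The main step is to pass from sections of one dimension to the next.

**Lemma 7.** *Let $Y'$ be a second regular, consistently Markov field, and let $\dim L=k\ge2$. Suppose that the traces of $Y$ and $Y'$ have the same law on all polytopes in $L$ of dimension less than $k$, and that $\Gamma_L=\Gamma'_L$. If $k\ge3$, suppose also that the hypothesis of Lemma 5 holds. Then the traces have the same law on all polytopes in $L$.*

**Proof.** Let $D(K)$ be the total variation distance between the two laws on $K$. It is translation invariant. When $K$ is divided, the laws on $K\cap E$ agree, and both conditional laws given this trace are products. Therefore

$$D(K)\le D(K^+)+D(K^-).\tag{10}$$

We estimate $D$ on thin boxes. In orthonormal coordinates of $L$, with the last one called the height, put

$$Q_j=[-j\varepsilon,j\varepsilon]^{k-1},\qquad B_j=Q_j\times[0,\delta],\qquad j=1,2,3,\quad 0<\delta\le\varepsilon.$$

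By a *face* we mean a face of one of the polyhedra $F\cap L$, including the polyhedron itself. Its *slope* is the length of the projection of the vertical unit vector onto its direction space. By Lemmas 3 and 5, faces of dimension zero are apexes of stars. For $i\ge1$, the $i$-volume intensity $\theta_i$ of the $i$-faces is a finite measure on directions, by (A1). We choose the vertical direction so that, for both fields, no $\theta_i$ charges slope zero. Almost every direction has this property.

*Step 1: reconstruction from the bottom.* Suppose that $B_3$ contains no apex of a star and meets no face of slope less than $\delta/\varepsilon$. From a point of a face in $B_j$, $j\le2$, follow the steepest descent within the smallest face containing the current point. The path reaches height zero after length at most $\varepsilon$.

So every facet meeting $B_1$ meets $Q_2\times\{0\}$, and every side meeting $B_2$ meets $Q_3\times\{0\}$. By convexity, a facet meeting $Q_2\times\{0\}$ is cut out within $B_2$ by the half-spaces of these sides. Consequently

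$$Y|B_1=\Phi(Z),\qquad Z=Y|(Q_3\times\{0\}),$$

for a measurable map $\Phi$ that does not depend on the field.

*Step 2: faces of small slope.* Suppose that a face of slope less than $\delta/\varepsilon$ meets $B_3$, but $B_3$ contains no apex. An extreme point of their intersection is then a transversal intersection of an $i$-face of slope less than $\delta/\varepsilon$, $1\le i<k$, with a $(k-i)$-face $B$ of the box. The expected number of such points is $\operatorname{Vol}_{k-i}(B)$ times the $\theta_i$-integral, over these directions, of the determinant formed by orthonormal bases of the two faces.

If $B$ has a vertical edge, its volume is $O(\delta)$. If $B$ is horizontal, the determinant is at most $\delta/\varepsilon$. Moreover, $\theta_i\{\text{slope}<\delta/\varepsilon\}\to0$ as $\delta\downarrow0$. For fixed $\varepsilon$, the event thus has probability $o(\delta)$.

*Step 3: apexes.* Each field agrees with a star in some neighbourhood of its apex. The stars for which it fails to do so within distance $\operatorname{diam}B_3$ have intensity at most $\eta(\varepsilon)$, where $\eta(\varepsilon)\to0$. If any other star has its apex in $B_3$, it makes up the entire trace on $B_3$. So for measurable $g$ with $|g|\le1$,

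$$\mathbb E\bigl[g(Y|B_3);\ B_3\text{ contains an apex}\bigr]=\frac1{k!}\int\!\!\int_{B_3}g\bigl((c+v)|B_3\bigr)\,dv\,\Gamma_L(dc)+O\bigl(\eta(\varepsilon)\varepsilon^{k-1}\delta\bigr).$$

Use this with $g=\mathbf 1_A(Y|B_1)-\mathbf 1_A(\Phi(Z))$ for a measurable set $A$. The law of $Z$ and the measure $\Gamma_L$ are the same for both fields. The three steps therefore give, uniformly in $A$,

$$D(B_1)\le C\eta(\varepsilon)\varepsilon^{k-1}\delta+o(\delta).$$

Cut a fixed cube into $O(\varepsilon^{1-k}\delta^{-1})$ translates of $B_1$ and apply (10). Letting first $\delta\downarrow0$ and then $\varepsilon\downarrow0$ shows that $D$ vanishes on the cube. ∎

**Proof of Theorem 4(ii).** Take $q$ from Lemma 6 and put $Y'=Y(\mu,q)$. In (7) we have $U_{\varepsilon K}(\varepsilon y)\to0$. Comparing with Lemma 4 shows that Lemma 6, applied to $Y'$, returns the same $q$. In particular, the law of $Y(\mu,q)$ determines $(\mu,q)$.

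We prove by induction on $k$ that $Y$ and $Y'$ have the same law on $k$-dimensional polytopes. For $k=1$ this is Lemma 1. For $k=2$ it follows from Lemmas 3, 6 and 7.

Let $\dim L=k\ge3$. By the induction hypothesis and (7), Lemma 5 applies to both fields. In view of Lemma 7, we need only prove $\Gamma_L=\Gamma'_L$. Given the types, there are finitely many shapes $c$. Let $\gamma(c)$ be the difference of their densities under $\Gamma_L$ and $\Gamma'_L$ with respect to $\mu^k$. For each $(k-1)$-dimensional polytope $K\subset L$, Lemma 2 and the induction hypothesis give

$$\sum_{c':\ (c'+v)|K=(c+v)|K}\gamma(c')=0\tag{11}$$

for almost all types and almost all $v$ such that all cones of $c+v$ meet $K$.

At most one cone of a star has sign conditions on all its $k-1$ coordinates, because two such cones would end on each other in a V-ridge. Every other cone contains a full coordinate axis, and so does each of its sides. Choose a functional $\sum_i\pm x_i$ that is positive on the nonzero points of the exceptional cone, if there is one. Its positive level sets meet the relative interior of every cone and every side.

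Hence, for some $K$ in a fixed countable family and an open set of $v$, the trace $(c+v)|K$ shows all the sides of $c$. Any $c'\ne c$ in (11) then has these sides and at least one more. Downward induction on the number of sides gives $\gamma=0$. ∎

**Proof of Theorem 1.** The general assertions follow from Theorem 4. A phase boundary has no T-ridges, so in that case $q=0$.

If $Y$ is isotropic, uniqueness implies that $\mu$ and $q$ are rotation invariant. The direction is then uniform and independent of the mark, and $a$ is a function of the mark alone. In particular, the direction is uniform under $\mu_\tau$. Without marks, $a$ is constant, and Proposition 1 gives $q=0$. This proves (a).

If there are no X-ridges, then $q(s,s')+q(s',s)=1$. By (4), every existing facet is retained in (5). Each cell is thus divided independently, at the rate given by the isotropic hyperplane measure. This is the construction of the STIT tessellation [11], which proves (b). ∎

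We now turn to the fluctuations. By Theorem 4 we may run the process (5) in a polytope $K\supset W$. Denote its state at time $\tau$ by $Y_\tau$ and its filtration by $(\mathcal F_\tau)$.

**Proof of Proposition 2.** The areas within $W$ of the cells of $H\cap K$ add up to $\operatorname{Vol}_{d-1}(H\cap W)$. Hence

$$M_\tau=\operatorname{Vol}_{d-1}(Y_\tau\cap W)-\tau\operatorname{Vol}_d(W)$$

is a square-integrable martingale. Two points $x,x'\in H\cap W$ lie in the same cell precisely when no retained facet meets the segment $xx'$. Summing the squared jumps therefore gives

$$\frac{d\langle M\rangle_\tau}{d\tau}=\int\!\!\int\int_{(H\cap W)^2}\ \prod_{G\in Y_\tau:\ G\cap xx'\ne\varnothing}\bigl(1-q(s,s_G)\bigr)\,dx\,dx'\,dr\,\mu_\tau(ds).\tag{12}$$

The facets meeting $xx'$ arrive as a Poisson process with respect to $(\mathcal F_\tau)$. By (4), the product in (12) has expectation $e^{-\lambda_s(x-x')}$. Integrating over $\tau$ gives (6). ∎

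**Proof of Theorem 2.** For a type born at time $\tau$, (4) gives

$$\lambda_s(z)=\int_0^\tau\!\!\int q(s,s')\,|\langle u',z\rangle|\,\mu_{\tau'}(ds')\,d\tau'\le\tau|z|.\tag{13}$$

In formula (6) for $W_R$, keep only the times $\tau\le1/R$. For these the integrand is at least $e^{-\operatorname{diam}W}$. Since $W$ contains a ball, $\int\operatorname{Vol}_{d-1}(H\cap W_R)^2\,dr\ge cR^{2d-1}$ uniformly in the direction. The first assertion follows.

In the isotropic case, the direction is uniform under each $\mu_{\tau'}$. Replacing $q$ by $1$ in the integral in (13) then yields exactly the value of $\lambda_s(z)$ for the STIT tessellation. This proves the comparison. For $z\ne0$ we have $|\langle u',z\rangle|>0$ almost everywhere. So equality of the variances forces $q(s,s')=1$ for almost all $s'$ born before $s$, and (5) is again the STIT construction. ∎

**Proof of Theorem 3.** Dilation by $1/R$ turns $Y(\mu,q)$ into $Y(R\mu,q)$. Thus $X_R$ has the law of the terminal value of $M$ for the measure $R\mu$ and the fixed window $W$. We work with this rescaled model, whose time interval contains $[0,1]$ once $R\ge1/t$. Constants $c,C$ below depend only on $W$ and $d$. Assume that $W$ contains a ball of radius $\rho$ about the origin, and put $\Delta=\operatorname{diam}K$.

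Fix $n\ge2$ and let $\ell=\rho/(4n)$. The measure $\int_0^1\mu_\tau\,d\tau$ is a probability measure. So some cap of directions of diameter less than $\ell/\Delta$ has mass at least $cn^{1-d}$. Orient the normals into this cap, and form $n$ classes of hyperplanes by requiring

$$r\in[2j\ell,(2j+1)\ell],\qquad 0\le j<n.$$

Hyperplanes from different classes do not meet in $K$, and each has area at least $c$ in $W$.

Let $\mathcal E_n$ be the event that during $[0,1]$ exactly one facet is born from each class and no other facet is born. Along such a history, every facet is a full section of $K$ and the total jump rate is at most $(n+1)\Delta$. Hence

$$\mathbb P(\mathcal E_n)\ge(cn^{-d})^n\,e^{-(n+1)\Delta}\ge e^{-Cn\log n},$$

and on $\mathcal E_n$ we have $M_1\ge cn-\operatorname{Vol}_d(W)$.

For $\tau>1$, omit the facets born before time $1$ from the product in (12). They account for at most $\Delta$ in the exponent (13), so the conditional expectation of the product given $\mathcal F_1$ is at most $e^{\Delta}e^{-\lambda_s(x-x')}$. By (6),

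$$\mathbb E\bigl[(X_R-M_1)^2\mid\mathcal F_1\bigr]\le e^{\Delta}\operatorname{Var}X_R.$$

Chebyshev's inequality, applied conditionally on $\mathcal F_1$, now gives

$$\mathbb P\Bigl(X_R\ge cn-\operatorname{Vol}_d(W)-2\sqrt{e^{\Delta}\operatorname{Var}X_R}\Bigr)\ge\tfrac34\,e^{-Cn\log n}.$$

When the variances are bounded, the portmanteau theorem for closed sets carries this bound over to every limit in law. No Gaussian distribution has such a tail. ∎
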